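# A short proof of the Airy interface law for the harmonic oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanin and Zelditch showed that the normalized Wigner function of the spectral projection $\mathbf 1_{[0,E]}(\hat H)$ of the isotropic harmonic oscillator passes from $1$ to $0$ across the energy surface with profile $\int_s^\infty \mathrm{Ai}$. We give a short proof with a smaller remainder. The Wigner function and the profile are written as integrals over the same three straight lines. The inequality $\theta\le\sinh\theta$ then lets us subtract the integrands and take absolute values. A variant gives an error $O(\hbar^{1/5})$ uniformly away from the origin of phase space.

## 1. The result

Let $\hat H=\frac12(-\hbar^2\Delta+|x|^2)$ on $L^2(\mathbb R^d)$, and let $H=\frac12(|x|^2+|\xi|^2)$. Let $\Pi_N$ be the projection onto the eigenspace with eigenvalue $E_N=\hbar(N+d/2)$. Put
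$$
w_N(x,\xi)=\int_{\mathbb R^d}\Pi_N\Big(x+\frac v2,x-\frac v2\Big)e^{-iv\cdot\xi/\hbar}\,dv,
\qquad
W_{\hbar,[0,E]}=(2\pi\hbar)^{-d}\sum_{E_N\le E}w_N .
$$
Define $u$ and $A$ by
$$
H(x,\xi)=E+u\Big(\frac{\hbar}{2E}\Big)^{2/3},\qquad A(s)=\int_s^\infty \mathrm{Ai}(\lambda)\,d\lambda ,
$$
and write $s_-=\max(-s,0)$.

The main question of [HZ] is the shape of the interface between the values $1$ and $0$ of $(2\pi\hbar)^dW_{\hbar,[0,E]}$. The answer is their Theorem 1.9. It states that for $|u|<\hbar^{-2/3}$ and every $\eta>0$,
$$
(2\pi\hbar)^dW_{\hbar,[0,E]}=A(u/E)+O\big(\hbar^{1/3-\eta}|u|^{1/2}\big)+O\big(\hbar^{2/3-\eta}|u|^{5/2}\big).\tag{1}
$$
We prove the following.

**Theorem 1.** *Let $d\ge1$ and $0<\delta\le1$. There is $C=C(d,\delta)$ such that, for all $E,\hbar>0$ and all $(x,\xi)$ with $H\ge\delta E$,*
$$
\Big|(2\pi\hbar)^dW_{\hbar,[0,E]}-A(u/E)\Big|\le C\left[\Big(\frac\hbar E\Big)^{1/3}+\Big(\frac\hbar E\Big)^{2/3}\Big(\frac{u_-}{E}\Big)^{5/2}\right].\tag{2}
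$$
*If $d\le2$, then (2) holds on all of phase space.*

This gives (1) with no loss $\hbar^{-\eta}$, no upper limit on $u$, and no growth for $u>0$. Read literally, (1) needs three small corrections. The factor $|u|^{1/2}$ should be $(1+|u|)^{1/2}$, the origin must be excluded when $d\ge3$, and the constant must be allowed to depend on $E$. Section 3 proves that each correction is necessary.

Theorem 1 follows from a sharper estimate, in which the energy is centred halfway between two eigenvalues. For $n\ge0$ set
$$
S_n=\sum_{N=0}^n w_N,\qquad r=\frac{2H}{\hbar},\qquad m=2n+d+1,\qquad \sigma=\frac{r-m}{m^{1/3}} .
$$

**Theorem 2.** *If $r\ge\delta m$, then $|S_n-A(\sigma)|\le C\,m^{-2/3}(1+\sigma_-)^{5/2}$.*

Throughout, $C$ denotes constants depending only on $d$ and $\delta$.

### Earlier work

In physics the problem goes back to Balazs and Zipfel [BZ]. The profile $A$ was obtained by Bettelheim and Wiegmann [BW] for $d=1$. Dean, Le Doussal, Majumdar and Schehr [DLMS] obtained it for every $d$ by formally expanding a contour integral. I know of three mathematical approaches.

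* Hanin and Zelditch [HZ] integrate the Wigner transform of the propagator, a singular distribution, against a Dirichlet kernel. They remove the singularity with a localization lemma from [HZ1]. They then localize again at an $\hbar$-dependent scale by non-stationary phase, expand, and compare a truncated Airy integral with the full one. Their remainder (1), restated in [HZ2], is the best I know in the literature.
* Cunden, Facchi and Ligabò [CFL] prove the law for $d=1$ against test functions. They use the convergence of the Christoffel–Darboux kernel to the Airy kernel.
* Since $\partial_rS_n$ is a single Laguerre function, one can integrate the uniform Laguerre asymptotics of Erdélyi [Er] or of Frenzen and Wong [FW]. A recent use of this route for a related cumulative law is [LQ]. The work is then done by turning-point theory or by the Chester–Friedman–Ursell method.

### What is new

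Comparing contour integrals is the idea of [DLMS], and formula (4) below is an integrated form of the Laguerre integral used in [FW]. The new step is an explicit contour on which one elementary inequality controls the integrand for all parameter values. The proof needs no cutoff functions, distributions, stationary or non-stationary phase, normal forms, or asymptotics of orthogonal polynomials. The improved remainder in (2) and the uniform estimate in Section 4 also appear to be new.

We use two textbook inputs. The first is Mehler's formula [Fo]. For $\hbar=1$, $0<z<1$ and $\zeta=\frac{1-z}{1+z}$, it reads
$$
\sum_{N\ge0} z^N\,\Pi_N\Big(x+\frac v2,x-\frac v2\Big)=\big(\pi(1-z^2)\big)^{-d/2}\exp\Big(-\zeta|x|^2-\frac{|v|^2}{4\zeta}\Big).
$$
The second is the Airy integral [DLMF, Ch. 9],
$$
\mathrm{Ai}(s)=\frac1{2\pi i}\int_{\infty e^{-i\alpha}}^{\infty e^{i\alpha}}e^{t^3/3-st}\,dt,\qquad \frac\pi6<\alpha<\frac\pi2 ,
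$$
together with the boundedness of $\mathrm{Ai}$ and $A$ on $\mathbb R$ and of $s\,\mathrm{Ai}(s)$ on $[0,\infty)$.

## 2. The proof

### Proof of Theorem 2

Put
$$
\varepsilon=m^{-1/3},\qquad a=\frac{d-1}2,\qquad \rho=\frac rm=1+\varepsilon^2\sigma,\qquad b=\Big(\frac{1+\sigma_-}{\delta}\Big)^{1/2}.
$$
Since $\rho\ge\delta$ and $\varepsilon^2\sigma_-\le1$, we have
$$
b\ge1,\qquad \rho b^2+\sigma\ge1,\qquad b^2+\sigma\ge1,\qquad 1+\varepsilon^2b^2\le 3/\delta .
$$
Let $\Gamma$ consist of the segment $[-ib,ib]$ and the two rays
$$
t=p\pm i(b+p),\qquad p\ge0,
$$
oriented upwards. We write $p=\operatorname{Re}t$ on all of $\Gamma$.

**Step 1: an exact formula for the error.** By scaling we may take $\hbar=1$. The Fourier transform in $v$ of Mehler's formula is
$$
\sum_{N\ge0}w_Nz^N=(1+\zeta)^de^{-r\zeta},\qquad \zeta=\frac{1-z}{1+z}.\tag{3}
$$
By Cauchy–Schwarz, the integrand defining $w_N$ has $L^1$ norm at most $2^d\operatorname{rank}\Pi_N$, which is polynomial in $N$. So termwise integration is allowed, and (3) extends to $|z|<1$.

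The sum $S_n$ is the coefficient of $z^n$ in (3) divided by $1-z$. Since $\frac{dz}{1-z}=-\frac{d\zeta}{\zeta(1+\zeta)}$, this gives
$$
S_n=-\operatorname*{Res}_{\zeta=1}\ \frac{(1+\zeta)^{n+d}}{(1-\zeta)^{n+1}}\,e^{-r\zeta}\,\frac{d\zeta}{\zeta}.\tag{4}
$$
Put $\zeta=\varepsilon t$, and for the moment indent $\Gamma$ slightly to the right of $0$. The integrand in (4) is a rational function times $e^{-r\zeta}$ with $r>0$, so we may close $\Gamma$ to the right. Hence
$$
S_n=\frac1{2\pi i}\int_\Gamma g\,e^{\phi}\,\frac{dt}t ,
$$
where, with principal branches,
$$
g(t)=(1-\varepsilon^2t^2)^a,\qquad
\phi(t)=\frac m2\log\frac{1+\varepsilon t}{1-\varepsilon t}-r\varepsilon t=\int_0^t\frac{\tau^2\,d\tau}{1-\varepsilon^2\tau^2}-\sigma t .
$$
Integrating the Airy integral in $s$, on a path in $\operatorname{Re}t>0$, and then deforming the path gives
$$
A(\sigma)=\frac1{2\pi i}\int_\Gamma e^{\phi_0}\,\frac{dt}t,\qquad \phi_0(t)=\frac{t^3}3-\sigma t .
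$$
The poles at $0$ cancel in the difference, so we may remove the indentation:
$$
S_n-A(\sigma)=\frac1{2\pi i}\int_\Gamma\frac{g\,e^{\phi}-e^{\phi_0}}{t}\,dt.\tag{5}
$$

**Step 2: both exponentials decay.** We claim that
$$
\operatorname{Re}\phi\le-\delta p/3\quad\text{and}\quad\operatorname{Re}\phi_0\le-\delta p/3\qquad\text{on }\Gamma.\tag{6}
$$
On the segment both real parts vanish. On the rays, $\theta=\log\big|\frac{1+\zeta}{1-\zeta}\big|$ is nonnegative, so
$$
\theta\le\sinh\theta=\frac{|1+\zeta|^2-|1-\zeta|^2}{2|1-\zeta^2|}=\frac{2\operatorname{Re}\zeta}{|1-\zeta^2|}.\tag{7}
$$
Also $\operatorname{Re}t^2\le-b^2$ there, so $|1-\zeta^2|\ge1+\varepsilon^2b^2$. Therefore
$$
\operatorname{Re}\phi=m\Big(\frac\theta2-\rho\varepsilon p\Big)\le\frac{p}{\varepsilon^2}\Big(\frac1{1+\varepsilon^2b^2}-\rho\Big)=-p\,\frac{\rho b^2+\sigma}{1+\varepsilon^2b^2}\le-\frac{\delta p}3 .
$$
For the Airy phase,
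$$
\operatorname{Re}\phi_0=p\Big(\frac{p^2}3-(b+p)^2-\sigma\Big)\le-p\,(b^2+\sigma)\le-p .
$$

**Step 3: take absolute values.** Let $t\in\Gamma$. For $\tau\in[0,t]$ we have $\operatorname{Re}\tau^2\le0$, so $|1-\varepsilon^2\tau^2|\ge1$. Integrating $g'$ and $(\phi-\phi_0)'=\varepsilon^2\tau^4/(1-\varepsilon^2\tau^2)$ along $[0,t]$ gives
$$
|g-1|\le a\,\varepsilon^2|t|^2(1+\varepsilon^2|t|^2)^a,\qquad |\phi-\phi_0|\le\tfrac15\varepsilon^2|t|^5.\tag{8}
$$
By the mean value inequality,
$$
|g\,e^\phi-e^{\phi_0}|\le\big(|g-1|+|\phi-\phi_0|\big)\,e^{\max(\operatorname{Re}\phi,\ \operatorname{Re}\phi_0)}.\tag{9}
$$
Now $|t|\le b(1+2p)$ and $\varepsilon b\le C$. So (6), (8) and (9) bound the integrand of (5) by
$$
C\varepsilon^2b^4(1+p)^{d+3}e^{-\delta p/3}.
$$
The segment has length $2b$ and contributes at most $C\varepsilon^2b^5$. The rays contribute at most $C\varepsilon^2b^4$. Thus $|S_n-A(\sigma)|\le C\varepsilon^2b^5$, which is the theorem. ∎

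### Proof of Theorem 1

Put $\mu=2E/\hbar$ and $s=u/E$, so that $s=(r-\mu)\mu^{-1/3}$. If $\mu<d$, the sum is empty and (2) holds because $A$ is bounded. Otherwise $(2\pi\hbar)^dW_{\hbar,[0,E]}=S_n$ for an $n$ with $|m-\mu|\le1$. Then $r\ge\delta m/2$ and $\sigma_-\le1+2s_-$, so Theorem 2 gives
$$
|S_n-A(\sigma)|\le C\mu^{-2/3}(1+s_-)^{5/2}.
$$
To replace $\sigma$ by $s$, let $y=(r-\nu)\nu^{-1/3}$ with $\nu\ge1$. Since $y\ge-\nu^{2/3}$,
$$
\frac{d}{d\nu}A(y)=\mathrm{Ai}(y)\Big(\nu^{-1/3}+\frac y{3\nu}\Big)=O(\nu^{-1/3}).
$$
Integrating from $\mu$ to $m$ gives $|A(\sigma)-A(s)|\le C\mu^{-1/3}$. This proves (2) for $H\ge\delta E$.

It remains to treat $d\le2$ and $H\le E/2$. There $s_-\ge\mu^{2/3}/2$, so the bracket in (2) is at least a constant times $m$. It therefore suffices to show $|S_n|\le16m$.

Use Cauchy's formula on the circle $|z|=R=1-1/m$. We have $R^{-n}\le2$, and (3) has modulus at most $4|1+z|^{-2}$. Since $\max(|1-z|,|1+z|)\ge1$, averaging over the circle gives
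$$
|S_n|\le 8\operatorname*{mean}_{|z|=R}\Big(\frac1{|1-z|}+\frac1{|1+z|^2}\Big)\le 8\Big(\frac1{1-R}+\frac1{1-R^2}\Big)\le16m .\qquad ∎
$$

The proof of the interface law is now complete. The remaining sections are not needed for it.

## 3. Comparison with the printed statement

Fix $E$, let $\hbar\le1$, and consider the region covered by Theorem 1. There (2) implies (1) as written whenever $|u|\ge\hbar^{2\eta}$. It implies (1) for all $u$ once $|u|^{1/2}$ is replaced by $(1+|u|)^{1/2}$. We now show that the three corrections are necessary when $\eta$ is small.

**The remainder cannot vanish at $u=0$.** Let $\hbar\to0$ through the values for which $E=E_n$, so that $\mu=m-1$. For bounded $s$ we have $\sigma=s-m^{-1/3}+O(1/m)$, and Theorem 2 gives
$$
S_n-A(s)=m^{-1/3}\mathrm{Ai}(s)+O(m^{-2/3}).
$$
Since $\mathrm{Ai}(0)\ne0$, (1) fails when $u=o(\hbar^{2\eta})$. This also shows that the term $(\hbar/E)^{1/3}$ in (2) is optimal.

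**The origin must be excluded when $d\ge3$.** If $E<2^{-2/5}$, the origin lies in the range $|u|<\hbar^{-2/3}$. There (1) would give $S_n=O(n^{1+\eta})$. But (3) with $r=0$ gives
$$
S_n-S_{n-1}=(-1)^n\,2^d\binom{n+d-1}{d-1},
$$
which has order $n^{d-1}$. The localization lemma used in [HZ], their Lemma 1.11, also assumes that $H$ is bounded away from $0$.

**The constant cannot be uniform as $E\to0$.** Multiply $\hbar$, $E$ and $H$ by $\lambda\to0$, which also multiplies $u$ by $\lambda$. The error $S_n-A(u/E)$ is unchanged, while the remainder in (1) tends to $0$. For $E\ge1$ there is no such problem. The condition $|u|<\hbar^{-2/3}$ then forces $H\ge E/3$, and (2) gives a constant depending only on $d$.

**Windows of width $\hbar^{2/3}$.** Fix $E$ and keep $u$ and $\lambda_-<\lambda_+$ bounded. Apply Theorem 1 at the energies $E+\lambda_\pm\hbar^{2/3}$ and subtract. Endpoints may be included or omitted, since the proof used only $|m-\mu|\le1$. With $\kappa=(4/E)^{1/3}$ we obtain
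$$
\sum_{\lambda_-\le \hbar^{-2/3}(E_N-E)<\lambda_+}w_N=\kappa\int_{\lambda_-}^{\lambda_+}\mathrm{Ai}\Big(\frac uE-\kappa\lambda\Big)\,d\lambda+O(\hbar^{1/3}).
$$
This is the case of bounded $u$ of [HZ, Theorem 1.5], with no loss in the exponent. Our $\kappa$ agrees with the constant in their proof; their statement prints its reciprocal.

## 4. A uniform version

Inside the energy surface, the remainders in (1) and (2) are small only for $|u|\ll\hbar^{-4/15}$. Moving the contour removes this restriction.

**Theorem 3.** *If $r\ge\delta m$ and $\sigma\le-1$, then*
$$
|S_n-A(\sigma)|\le C\min\big(m^{-2/3}|\sigma|^{7/4},\ |\sigma|^{-3/4}\big).
$$
*Consequently,*
$$
\sup_{H\ge\delta E}\Big|(2\pi\hbar)^dW_{\hbar,[0,E]}-A(u/E)\Big|\le C\,(\hbar/E)^{1/5}.
$$

*Proof.* For any $0<\rho<1$, now put
$$
\beta=(1/\rho-1)^{1/2},\qquad b=\beta/\varepsilon=(|\sigma|/\rho)^{1/2},\qquad \Lambda=\rho^2b^3=\rho^{1/2}|\sigma|^{3/2}.
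$$
Let $\Gamma'$ be the upward oriented wedge
$$
t=b\big(q\pm i(1+2q)\big),\qquad q\ge-\tfrac12 .
$$
On it, $|dt/t|\le5\,dq$ and $1+|\zeta|^2\le\rho^{-1}(1+3|q|)^2$.

For $q\ge0$ we use (7) and
$$
|1-\zeta^2|\ge1+\beta^2(1+4q+3q^2)\ge1+\beta^2(1+q).
$$
For $q\le0$ we have $\theta\le0$, so $\theta\le\tanh\theta=2\operatorname{Re}\zeta/(1+|\zeta|^2)$, and
$$
1+|\zeta|^2=1+\beta^2(1+4q+5q^2)\le1+\beta^2(1+q).
$$
In both cases,
$$
\operatorname{Re}\phi\le m\beta q\Big(\frac1{1+\beta^2(1+q)}-\rho\Big)=-\frac{\Lambda q^2}{1+(1-\rho)q}\le-\frac{\Lambda q^2}{1+|q|}.\tag{10}
$$
Splitting at $|q|=1$ shows that for $k\ge0$,
$$
\int_{\mathbb R}(1+|q|)^ke^{-\Lambda q^2/(1+|q|)}\,dq\le C_k\big(\Lambda^{-1/2}+\Lambda^{-k-1}\big).\tag{11}
$$
The function $ge^\phi/t$ is single-valued by (4), and has residue $1$ at $0$. The wedge passes to the left of $0$. Moving the contour for $S_n$ to $\Gamma'$ therefore gives
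$$
|S_n-1|\le C_d\,\rho^{-a}\big(\Lambda^{-1/2}+\Lambda^{-d}\big).\tag{12}
$$
Under the hypotheses of the theorem, this is at most $C|\sigma|^{-3/4}$. Letting $n\to\infty$ with $\sigma$ fixed and using Theorem 2 gives the same bound for $|A(\sigma)-1|$. Hence $|S_n-A(\sigma)|\le C|\sigma|^{-3/4}$.

The other bound follows from this one unless $m\ge6$ and $|\sigma|\le m^{4/15}$, which we now assume. Then $\rho\ge\frac12$ and $\varepsilon^2b^5\le2^{5/2}$. Since $0\le b^2+\sigma\le\varepsilon^2b^4$, on $\Gamma'$ we have
$$
\operatorname{Re}\phi_0=-b^3q^2\Big(4+\frac{11q}3\Big)-(b^2+\sigma)\,bq\le-\Lambda q^2+C .
$$
Also $\operatorname{Re}\zeta^2\le\beta^2/4\le\frac14$. Thus $|1-\varepsilon^2\tau^2|\ge\frac34$ on $[0,t]$, and (8) holds up to a factor $\frac43$. Move the contour in (5) to $\Gamma'$ and apply (9), (10) and (11). This gives
$$
|S_n-A(\sigma)|\le C\varepsilon^2b^5\Lambda^{-1/2}\le Cm^{-2/3}|\sigma|^{7/4}.
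$$

The minimum of the two bounds is at most $Cm^{-1/5}$. Theorem 2 covers $\sigma\ge-1$. Replacing $\sigma$ by $u/E$ costs $C\mu^{-1/3}$, as in the proof of Theorem 1. ∎

**Remark.** For fixed $0<H<E$, (12) gives $(2\pi\hbar)^dW_{\hbar,[0,E]}=1+O(\hbar^{1/2})$, the interior estimate of [HZ, Proposition 1.8]. For $d\ge3$ it also gives $|S_n|\le C_d\,m$ when $\frac12m^{-6/(2d-1)}\le\rho\le\frac12$. So in these dimensions (2) holds, with a constant depending only on $d$, on the larger region $H/E\ge(\hbar/E)^{6/(2d-1)}$.

## References

[BZ] N. L. Balazs and G. G. Zipfel, *Quantum oscillations in the semiclassical fermion μ-space density*, Ann. Physics 77 (1973).

[BW] E. Bettelheim and P. B. Wiegmann, *Universal Fermi distribution of semiclassical nonequilibrium Fermi states*, Phys. Rev. B 84 (2011), 085102.

[CFL] F. D. Cunden, P. Facchi and M. Ligabò, *The semiclassical limit of a quantum Zeno dynamics*, arXiv:2302.02673.

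[DLMF] *NIST Digital Library of Mathematical Functions*.

[DLMS] D. S. Dean, P. Le Doussal, S. N. Majumdar and G. Schehr, *Wigner function of noninteracting trapped fermions*, arXiv:1801.02680.

[Er] A. Erdélyi, *Asymptotic forms for Laguerre polynomials*, J. Indian Math. Soc. 24 (1960), 235–250.

[Fo] G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press, 1989.

[FW] C. L. Frenzen and R. Wong, *Uniform asymptotic expansions of Laguerre polynomials*, SIAM J. Math. Anal. 19 (1988).

[HZ] B. Hanin and S. Zelditch, *Interface asymptotics of Wigner–Weyl distributions for the harmonic oscillator*, arXiv:1903.12524. Statements and numbering refer to the arXiv version.

[HZ1] B. Hanin and S. Zelditch, *Interface asymptotics of eigenspace Wigner distributions for the harmonic oscillator*, arXiv:1901.06438.

[HZ2] B. Hanin and S. Zelditch, *Scaling asymptotics of spectral Wigner functions*, arXiv:2207.13571.

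[LQ] A.-X. Liu and C.-F. Qiao, *Radial coarse graining restores vacuum majorization in Wigner phase space*, arXiv:2609.23277.
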